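\documentclass[a4paper,12pt,centertags]{amsart}

\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsfonts,amssymb,amsmath,amsthm}
\usepackage{enumitem}
\usepackage[a4paper,textwidth=6in,textheight=9in,centering]{geometry}
\usepackage[colorlinks=true,citecolor=magenta,linkcolor=cyan]{hyperref}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\renewcommand{\L}{\operatorname{L}}
\renewcommand{\H}{\operatorname{H}}
\newcommand{\Cont}{\operatorname{C}}
\newcommand{\Lip}{\operatorname{Lip}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\dd}{\,\mathrm{d}}

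\title[Upper bounds for non-local kinetic equations]{A short proof of the upper bound for fundamental solutions to kinetic equations with rough non-local diffusion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
  Auscher and Niebel proved that Kolmogorov equations with a rough symmetric non-local diffusion have a fundamental solution obeying the same sharp upper bound as for the fractional Laplacian. We give a shorter proof of their theorem. The on-diagonal bound comes from a scalar differential equation in Fourier variables. The off-diagonal decay comes from one application of Gronwall's lemma to a convex functional of linear growth. These two arguments take the place of the transfer of regularity, the Nash inequality, the weighted $\L^p$ estimates, complex interpolation and Moser iteration.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

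Let $d\ge1$, $\beta\in(0,1)$ and $T>0$. This paper is about the kinetic equation
\begin{equation}\label{eq:equation}
  (\partial_t+v\cdot\nabla_x)f+\cA_kf=0\qquad\text{in }(0,T)\times\R^d\times\R^d,
\end{equation}
whose diffusion is the integral operator
\begin{equation}\label{eq:operator}
  \cA_kf(t,x,v)=2\,\mathrm{p.v.}\int_{\R^d}\big(f(t,x,v)-f(t,x,v')\big)\,k(t,x,v,v')\dd v',
\end{equation}
understood in the weak sense. All that is asked of the measurable function $k$ is that, for two constants $0<\lambda\le\Lambda<\infty$ and almost everywhere,
\begin{equation}\label{eq:kernel}
  \lambda|v-v'|^{-d-2\beta}\le k(t,x,v,v')=k(t,x,v',v)\le\Lambda|v-v'|^{-d-2\beta}.
\end{equation}
We give a new proof of the following result of Auscher and Niebel \cite[Theorem~1.1]{AN}.

\begin{thm}[Existence and upper bound]\label{thm:main}
  Under \eqref{eq:kernel}, equation \eqref{eq:equation} has fundamental solution operators $\Gamma(t,s)$, $0\le s<t\le T$. Each of them is an integral operator with a measurable kernel. With $\tau=t-s$, this kernel satisfies
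  \begin{equation}\label{eq:main}
    0\le\Gamma(t,x,v,s,y,w)\le\frac{C}{\tau^{d+d/\beta}}\,
    \cK\!\left(\frac{x-y-\tau w}{\tau^{1+1/(2\beta)}},\frac{v-w}{\tau^{1/(2\beta)}}\right)
  \end{equation}
  for almost every $(x,v,y,w)\in\R^{4d}$, where $C=C(d,\beta,\lambda,\Lambda)$ and
  \begin{equation}\label{eq:profile}
    \cK(x,v)=(1+|x|+|v|)^{-d-2\beta}\int_0^1(1+|x-rv|)^{-d-2\beta}\dd r.
  \end{equation}
\end{thm}

\begin{rem}
  Apart from textbook analysis, we quote only the $\L^2$ well-posedness theory of \cite{AIN,AIN2}, stated as Theorem~\ref{thm:L2}. It provides the operators $\Gamma(t,s)$, here as in \cite{AN}, and says nothing about kernels, positivity or decay. No result of \cite{AN} is assumed.
\end{rem}

The kinetic profile \eqref{eq:profile} is due to Hou and Zhang \cite{HZ}. They proved two-sided bounds for translation invariant kernels, so \eqref{eq:main} is sharp; see also Grube \cite{Grube} for $d=1$. The operator theory was recently extended to unbounded lower order terms in \cite{Auscher}. For rough kernels, the proof in \cite{AN} is the only earlier one known to us. It uses Meyer's decomposition \cite{Meyer} to separate small jumps from large ones, and most of the effort goes into the small jumps. Their on-diagonal bound is derived from the transfer of regularity of \cite{AIN}, an anisotropic Nash inequality and a first iteration. Their off-diagonal decay takes up Sections~4--6 and the appendix of \cite{AN}. It rests on Davies' method \cite{Davies,CKS} in every $\L^p$ with $2\le p<\infty$, Stein interpolation, a second iteration of Moser type and an optimisation of the weight.

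Our proof has three steps.
\begin{enumerate}[label=(\arabic*)]
  \item We compare the small-jump equation with a constant coefficient one. The error is at most a multiple of the dissipated energy and can be absorbed. This gives $\|f(t)\|_\infty\le Ct^{-q}$, $q=d+d/\beta$, for data of unit mass (Section~\ref{sec:diagonal}).
  \item We test the small-jump equation with $1-(1+f)^{-\delta}$ times an exponential weight. This leads to a linear differential inequality with coefficient $C(1+\|f(t)\|_\infty)^\delta$, which is integrable in time if $\delta<1/q$. Exponential off-diagonal decay follows (Section~\ref{sec:decay}).
  \item We restore the large jumps by a Duhamel series and sum it against the profile (Sections~\ref{sec:large} and~\ref{sec:profile}).
\end{enumerate}

The simplification lies in Steps (1) and (2), and the main point is the choice of functional in Step (2). A weighted integral of $\Phi(f)$, with $\Phi$ convex, grows at a rate governed by $(\Phi')^2/(\Phi\Phi'')$. This ratio is bounded for the powers $u^p$, $p>1$, but then the initial value of the functional is not controlled by the mass, and one is led to iterate over $p$. Once the on-diagonal bound is known, the ratio may be allowed to grow like a small power of $u$. This leaves room for a function $\Phi$ that is linear at infinity and quadratic near zero. The functional then passes by itself from a weighted $\L^1$ norm at time zero to a weighted $\L^2$ norm at time $1/2$.

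The ingredients have a history. In Step (1), bounding the Fourier transform by the mass is Nash's idea \cite{Nash}, and the absorption is Widman's hole filling \cite{Widman}. Comparison with the constant coefficient Kolmogorov operator was used by Pascucci and Polidoro \cite{PP}, and its Fourier version underlies \cite{AIN}. For local diffusions, another route to the on-diagonal bound is the kinetic Nash inequality of \cite{HLW}. In Step (2), the test function is of a kind that is classical for equations with measure data, following Boccardo and Gallou\"et \cite{BG}. The scheme of going from an on-diagonal bound to weighted $\L^2$ bounds and then applying the Cauchy--Schwarz inequality is familiar from Aronson \cite{Aronson} and Grigor'yan \cite{Grigoryan}, and Nash's entropy proof of the moment bound \cite{Nash} is related in spirit. Weights carried by the free transport come from \cite{AIN2}. We have not seen the Gronwall argument of Step (2) elsewhere.

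Step (3) is not new. It follows \cite[Sections~7 and~8]{AN}, which builds on \cite{HZ}, and we prove it in full. We carry it out with inequalities between positive operators, so that a kernel has to be constructed only once, at the end.

\subsection*{Notation}
We write $z=(x,v)$ and $|z|=|x|+|v|$; distances in $\R^{2d}$ refer to this norm. The norm of $\L^p=\L^p(\R^{2d})$ is $\|\cdot\|_p$. Brackets denote the $\L^2$ inner product and the dualities extending it. We put
\[
  X=\partial_t+v\cdot\nabla_x,\qquad q=d+d/\beta,\qquad
  \Theta_\zeta\psi=\psi(\cdot-\zeta),\qquad \psi^\sharp(x,v)=\psi(x-v,v).
\]
Positive constants $c,C,C_0,C_1$ depend only on $d,\beta,\lambda,\Lambda$.

\section{\texorpdfstring{$\L^2$}{L2} theory and the small-jump equation}

\subsection{Forms and fundamental solution operators}

Let $\hat f(\varphi,\xi)$ be the unitary Fourier transform in $(x,v)$. The energy space is $E=\L^2_x\H^\beta_v$, with
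\[
  \|f\|_E^2=\int_{\R^{2d}}(1+|\xi|^{2\beta})|\hat f|^2\dd(\varphi,\xi)
  \simeq\|f\|_2^2+\int_{\R^{3d}}\frac{|f-f'|^2}{|v-v'|^{d+2\beta}}\dd(x,v,v').
\]
For a function of $(x,v)$, a prime means evaluation at $(x,v')$. The operator $\cA_k$ is defined, at each time, as a map from $E$ to its dual $E^*$ by the form
\[
  a_t(f,g)=\int_{\R^{3d}}(f-f')(g-g')\,k\dd(x,v,v').
\]
Following Meyer, we split the large jumps into a loss term and a gain term,
\[
  \ell=2\int_{|v-v'|>1}k\dd v',\qquad J_tf=2\int_{|v-v'|>1}f'\,k\dd v'.
\]
Since $k$ is symmetric, $a_t(f,g)=b_t(f,g)-\langle J_tf,g\rangle$, where
\begin{equation}\label{eq:b}
  b_t(f,g)=\int_{|v-v'|\le1}(f-f')(g-g')\,k\dd(x,v,v')+\int_{\R^{2d}}\ell fg\dd z.
\end{equation}
Let $\cB_k$ be the operator of this form. We call $Xf+\cB_kf=0$ the \emph{small-jump equation}. By \eqref{eq:kernel} we have $c\le\ell\le C$, and the region $|v-v'|>1$ contributes at most $C\|f\|_2^2$ to the norm above. Hence
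\begin{equation}\label{eq:coercive}
  b_t(f,f)\ge c\|f\|_E^2,\qquad |b_t(f,g)|\le C\|f\|_E\|g\|_E.
\end{equation}

The next result is taken from \cite[Theorem~2.2 and Section~3]{AIN2}, see also \cite{AIN}. It holds for every family of forms on $\H^\beta_v$ that is measurable in $(t,x)$, uniformly bounded, and uniformly coercive up to a multiple of the $\L^2_v$ norm. We state it for our two operators.

\begin{thm}[$\L^2$ well-posedness]\label{thm:L2}
  Let $\cL=\cA_k$ or $\cL=\cB_k$. For $0\le s<T$, $\psi\in\L^2$ and $S\in\L^1(s,T;\L^2)$, the problem $Xf+\cL f=S$, $f(s)=\psi$, has exactly one weak solution $f\in\L^2(s,T;E)$, with test functions taken in $\Cont_c^\infty([s,T)\times\R^{2d})$. This solution lies in $\Cont([s,T];\L^2)$ and equals
  \[
    f(t)=U(t,s)\psi+\int_s^tU(t,r)S(r)\dd r,
  \]
  where the fundamental solution operators $U(t,s)$ are uniformly bounded on $\L^2$ and the integral is a Bochner integral. One has $U(t,s)=U(t,r)U(r,s)$ for $s\le r\le t$, and $s\mapsto U(t,s)^*\psi$ is the weak solution of $-Xf+\cL f=0$ with final value $f(t)=\psi$.
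\end{thm}

We write $\Gamma=\Gamma_k$ for the operators associated with $\cA_k$ and $\Sigma=\Sigma_k$ for those associated with $\cB_k$. By uniqueness, $\Gamma(t,s)$ and $\Sigma(t,s)$ depend only on the values of $k$ at times in $(s,t)$, and they preserve real functions. All data will therefore be real.

Until the final rescaling we take $T=1$. We call $k$ \emph{admissible} if it satisfies \eqref{eq:kernel} with our fixed $\lambda,\Lambda$. All estimates below are uniform over admissible kernels. Put $R\psi(x,v)=\psi(-x,v)$ and $\check k(t,x,v,v')=k(1-t,-x,v,v')$. Then $\check k$ is admissible, and since the reflection $(t,x,v)\mapsto(1-t,-x,v)$ turns $X$ into $-X$,
\begin{equation}\label{eq:reflection}
  \Sigma_k(t,s)^*=R\,\Sigma_{\check k}(1-s,1-t)\,R.
\end{equation}

\subsection{Chain rule, positivity and mass}

The two lemmas of this subsection are standard; compare \cite[Section~3.1]{AN}.

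\begin{lem}[Weighted chain rule]\label{lem:chain}
  Let $\chi\colon\R\to\R$ be Lipschitz with $\chi(0)=0$, and let $\Phi(u)=\int_0^u\chi$. Let $W$ be bounded and Lipschitz on $\R^{2d}$, and put $W_t(x,v)=W(x-tv,v)$. If $\psi\in\L^2$ and $f(t)=\Sigma(t,s)\psi$, then for $s\le t_0<t_1\le1$,
  \begin{equation}\label{eq:chain}
    \Big[\int_{\R^{2d}}\Phi(f(t))W_t\dd z\Big]_{t_0}^{t_1}=-\int_{t_0}^{t_1}b_t\big(f,\chi(f)W_t\big)\dd t.
  \end{equation}
\end{lem}

\begin{proof}
  The map $g\mapsto\Phi(g)$ is continuous from $\L^2$ to $\L^1$, and the difference form of the norm gives
  \begin{equation}\label{eq:product}
    \|\chi(g)W_t\|_E\le C\Lip(\chi)\big(\|W\|_\infty+\Lip(W)\big)\|g\|_E.
  \end{equation}
  So both sides of \eqref{eq:chain} are continuous in $t_0,t_1$, and we may assume $s<t_0<t_1<1$.

  Suppose first that $W$ has compact support. Let $f_n$ be mollifications of $f$ in $(t,x)$. Their derivatives in $t$ and $x$ are square integrable, and $XW_t=0$. The usual chain rule yields
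  \[
    \Big[\int_{\R^{2d}}\Phi(f_n(t))W_t\dd z\Big]_{t_0}^{t_1}=\int_{t_0}^{t_1}\langle Xf_n,\chi(f_n)W_t\rangle\dd t.
  \]
  The mollification commutes with $X$, so $Xf_n\to-\cB_kf$ strongly in $\L^2(t_0,t_1;E^*)$. Moreover $f_n\to f$ in $\Cont([t_0,t_1];\L^2)$. By \eqref{eq:product}, the functions $\chi(f_n)W_t$ are bounded in $\L^2(t_0,t_1;E)$, so they converge weakly there to $\chi(f)W_t$. This gives \eqref{eq:chain}.

  For general $W$, apply this to $W\vartheta(\cdot/n)$, where $\vartheta\in\Cont_c^\infty(\R^{2d})$ and $\vartheta(0)=1$. Pass to the limit by dominated convergence on the left and by the same weak convergence on the right.
\end{proof}

With $\chi(u)=2u$ and $W=1$, we obtain from \eqref{eq:coercive} the energy inequality
\begin{equation}\label{eq:energy}
  c\int_{t_0}^{t_1}\|f(t)\|_E^2\dd t\le\|f(t_0)\|_2^2-\|f(t_1)\|_2^2.
\end{equation}
In particular, $\Sigma(t,s)$ is a contraction on $\L^2$.

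\begin{lem}[Positivity and $\L^1$ bound]\label{lem:L1}
  Let $\psi\in\L^2$. Then $\|\Sigma(t,s)\psi\|_1\le\|\psi\|_1$, and $\psi\ge0$ implies $\Sigma(t,s)\psi\ge0$.
\end{lem}

\begin{proof}
  Take $W=1$ and $\chi(u)=\min(u^+/\varepsilon,1)$ in \eqref{eq:chain}. As $\chi$ is nondecreasing and $\chi(0)=0$, we have $b_t(f,\chi(f))\ge0$. When $\varepsilon\downarrow0$, $\Phi(u)$ increases to $u^+$, and we get $\int(\Sigma(t,s)\psi)^+\le\int\psi^+$. Apply this to $\psi$ and to $-\psi$.
\end{proof}

\section{On-diagonal bound by hole filling}\label{sec:diagonal}

\begin{prop}[On-diagonal bound]\label{prop:diagonal}
  For $0\le s<t\le1$ and $\psi\in\L^1\cap\L^2$,
  \[
    \|\Sigma(t,s)\psi\|_\infty\le C(t-s)^{-q}\|\psi\|_1.
  \]
\end{prop}

\begin{proof}
  Fix $s$, assume $\|\psi\|_1=1$, and set $f(t)=\Sigma(t,s)\psi$ and $Y(t)=\|f(t)\|_2^2$. Let $P=1+(-\Delta_v)^\beta$. By \eqref{eq:coercive} we can write
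  \[
    Xf+Pf=(P-\cB_k)f=P^{1/2}g,\qquad\text{with }\ \|g(t)\|_2\le C\|f(t)\|_E.
  \]
  Let $F$ and $G$ be the values of $\hat f$ and $\hat g$ at $(t,\varphi,\xi-t\varphi)$, and let $m=1+|\xi-t\varphi|^{2\beta}$. The equation becomes
  \[
    \partial_tF+mF=m^{1/2}G.
  \]
  For every ball $B$ in the variables $(\varphi,\xi)$, this is a linear ordinary differential equation in $\L^2(B)$ with a bounded coefficient. Thus, for $s\le r<t\le1$ and almost every $(\varphi,\xi)$,
  \[
    F(t)=e^{-\int_r^tm}F(r)+\int_r^te^{-\int_\sigma^tm}\,m(\sigma)^{1/2}G(\sigma)\dd\sigma.
  \]
  We have $|F(r)|\le\|f(r)\|_1\le1$ by Lemma~\ref{lem:L1}, and $\int_r^t2m(\sigma)e^{-2\int_\sigma^tm}\dd\sigma\le1$. The Cauchy--Schwarz inequality gives
  \[
    |F(t)|^2\le2\exp\Big(-2\int_r^t|\xi-\sigma\varphi|^{2\beta}\dd\sigma\Big)+\int_r^t|G(\sigma)|^2\dd\sigma.
  \]

  We integrate in $(\varphi,\xi)$. Taking $(t-r)^{1+1/(2\beta)}\varphi$ and $(t-r)^{1/(2\beta)}(\xi-r\varphi)$ as new variables, we see that the exponential has integral
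  \[
    (t-r)^{-q}\int_{\R^{2d}}\exp\Big(-2\int_0^1|\xi-\sigma\varphi|^{2\beta}\dd\sigma\Big)\dd(\varphi,\xi).
  \]
  This is finite, because the inner integral is continuous, homogeneous of degree $2\beta$ and positive for $(\varphi,\xi)\ne0$. The term with $G$ is controlled by \eqref{eq:energy}. We arrive at
  \begin{equation}\label{eq:hole}
    Y(t)\le C(t-r)^{-q}+C_0\big(Y(r)-Y(t)\big).
  \end{equation}

  Adding $C_0Y(t)$ to both sides gives $Y(t)\le C(t-r)^{-q}+\kappa Y(r)$, where $\kappa=C_0/(1+C_0)<1$. Define $\mu\in(0,1)$ by $\mu^q=\sqrt\kappa$ and choose $r=s+\mu(t-s)$. The number $N=\sup_{s<t\le1}(t-s)^qY(t)$ is finite, as $Y\le\|\psi\|_2^2$, and it satisfies
  \[
    N\le C(1-\mu)^{-q}+\sqrt\kappa\,N.
  \]
  Hence $N\le C$, that is, $\|\Sigma(t,s)\|_{\L^1\to\L^2}\le C(t-s)^{-q/2}$. By \eqref{eq:reflection} and duality, the norm from $\L^2$ to $\L^\infty$ obeys the same bound. Composing the two bounds at the time $(s+t)/2$ finishes the proof.
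\end{proof}

\section{Off-diagonal decay from a functional of linear growth}\label{sec:decay}

In this section we fix
\[
  \delta=\frac1{2q},\qquad \chi(u)=1-(1+u^+)^{-\delta},\qquad \Phi(u)=\int_0^u\chi.
\]
On $[0,\infty)$ the function $\chi$ is concave, with derivative $\chi'(u)=\delta(1+u)^{-1-\delta}$. Also $\chi(u)\le u/(1+u)$, because $\delta<1$. Therefore, for $u\ge0$,
\begin{equation}\label{eq:Phi}
  \tfrac12u^2\chi'(u)\le\tfrac12u\chi(u)\le\Phi(u)\le u
\end{equation}
and
\begin{equation}\label{eq:ratio}
  \frac{\chi(u)^2}{\chi'(u)}\le\frac{(1+u)^\delta}{\delta}\,u\chi(u)\le4q\,(1+u)^\delta\,\Phi(u).
\end{equation}

\begin{lem}[A two-point inequality]\label{lem:two-point}
  If $u_1\ge u_2\ge0$ and $W_1,W_2>0$, then
  \[
    (u_1-u_2)\big(W_1\chi(u_1)-W_2\chi(u_2)\big)\ge-q\,\frac{(W_1-W_2)^2}{W_2}\,(1+u_1)^\delta\,\Phi(u_1).
  \]
\end{lem}

\begin{proof}
  Put $D=u_1-u_2$. By concavity, $\chi(u_1)-\chi(u_2)\ge\chi'(u_1)D$. So the left-hand side is at least
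  \[
    W_2\chi'(u_1)D^2+(W_1-W_2)\chi(u_1)D\ge-\frac{(W_1-W_2)^2}{4W_2}\,\frac{\chi(u_1)^2}{\chi'(u_1)},
  \]
  and \eqref{eq:ratio} applies.
\end{proof}

\begin{defn}[Transported weights]
  A \emph{transported weight} is a family $(h_t)_{0\le t\le1}$ of bounded $2$-Lipschitz functions on $\R^{2d}$ such that $h_t(x,v)=h_0(x-tv,v)$.
\end{defn}

\begin{prop}[Weighted $\L^1-\L^2$ bound]\label{prop:weighted}
  For every transported weight $h$ and every nonnegative $\psi\in\L^1\cap\L^2$,
  \begin{align}
    \|e^{h_{1/2}}\Sigma(\tfrac12,0)\psi\|_2^2&\le C\|\psi\|_1\|e^{2h_0}\psi\|_1,\label{eq:forward}\\
    \|e^{-h_{1/2}}\Sigma(1,\tfrac12)^*\psi\|_2^2&\le C\|\psi\|_1\|e^{-2h_1}\psi\|_1.\label{eq:backward}
  \end{align}
\end{prop}

\begin{proof}
  Assume $\|\psi\|_1=1$ and let $f(t)=\Sigma(t,0)\psi$. By Lemma~\ref{lem:L1} and Proposition~\ref{prop:diagonal}, we have $0\le f(t)\le Ct^{-q}$, so that $(1+f(t))^\delta\le Ct^{-1/2}$. Set
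  \[
    W_t=e^{2h_t},\qquad I(t)=\int_{\R^{2d}}\Phi(f(t))W_t\dd z.
  \]
  By Lemma~\ref{lem:chain}, $I$ is absolutely continuous with derivative $-b_t(f,\chi(f)W_t)$. Insert $g=\chi(f)W_t$ in \eqref{eq:b}. The loss term is nonnegative. The first integrand is symmetric in $(v,v')$ and vanishes where $f=f'$, so its integral is twice the integral over $\{f>f'\}$. There we use Lemma~\ref{lem:two-point}, together with
  \[
    \frac{(W_t-W_t')^2}{W_t'}=4W_t\sinh^2(h_t-h_t')\le CW_t|v-v'|^2\qquad\text{for }|v-v'|\le1.
  \]
  Since $\beta<1$, we find for almost every $t$ that
  \[
    \frac{\mathrm d}{\mathrm dt}I(t)\le C\int_{|v-v'|\le1}(1+f)^\delta\,\Phi(f)\,W_t\,|v-v'|^{2-d-2\beta}\dd(x,v,v')\le\frac{C}{\sqrt t}\,I(t).
  \]
  Gronwall's lemma gives $I(\frac12)\le CI(0)$.

  By \eqref{eq:Phi}, $I(0)\le\|e^{2h_0}\psi\|_1$. As $f(\frac12)\le C$, \eqref{eq:Phi} also gives $f(\frac12)^2\le C\Phi(f(\frac12))$. This proves \eqref{eq:forward}. By \eqref{eq:reflection}, estimate \eqref{eq:backward} is \eqref{eq:forward} for the kernel $\check k$, the datum $R\psi$ and the transported weight $-Rh_{1-t}$.
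\end{proof}

\begin{prop}[Exponential decay for small jumps]\label{prop:decay}
  Let $\phi(z)=e^{-|z|}$. For every admissible $k$ and every nonnegative $\psi\in\L^2$,
  \[
    \Sigma_k(1,0)\psi\le C\,\phi*\psi^\sharp\qquad\text{almost everywhere.}
  \]
\end{prop}

\begin{proof}
  We have to show that $\langle\Sigma(1,0)\psi,\tilde\psi\rangle\le C\langle\phi*\psi^\sharp,\tilde\psi\rangle$ for nonnegative $\tilde\psi\in\L^2$. Both sides are bilinear and continuous on $\L^2\times\L^2$. After tiling $\R^{2d}$, we may assume that $\psi^\sharp$ and $\tilde\psi$ are supported in unit cubes $Q$ and $\tilde Q$. Let $\rho=\dist(Q,\tilde Q)$. The transported weight
  \[
    h_t(x,v)=\min\big\{\rho,\ \dist\big((x+(1-t)v,v),Q\big)\big\}
  \]
  satisfies $h_0=0$ on the support of $\psi$ and $h_1=\rho$ on $\tilde Q$. By the Cauchy--Schwarz inequality and Proposition~\ref{prop:weighted},
  \[
    \langle\Sigma(1,0)\psi,\tilde\psi\rangle
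    =\big\langle e^{h_{1/2}}\Sigma(\tfrac12,0)\psi,\ e^{-h_{1/2}}\Sigma(1,\tfrac12)^*\tilde\psi\big\rangle
    \le Ce^{-\rho}\|\psi\|_1\|\tilde\psi\|_1.
  \]
  The claim follows, since $\|\psi\|_1=\|\psi^\sharp\|_1$ and $e^{-\rho}\le C\phi(\tilde z-z)$ for $z\in Q$, $\tilde z\in\tilde Q$.
\end{proof}

\section{From small jumps to the full equation}\label{sec:large}

The argument of this section is that of \cite[Section~7]{AN}. A velocity jump $\eta$ at time $r$ displaces a particle by $((1-r)\eta,\eta)$ at time $1$. Accordingly, let $\nu$ be the finite measure on $\R^{2d}$ given by
\[
  \int_{\R^{2d}}g\dd\nu=\int_0^1\int_{|\eta|>1}g(\theta\eta,\eta)\,\frac{\mathrm d\eta\dd\theta}{|\eta|^{d+2\beta}}.
\]

\begin{lem}[Galilean removal of jumps]\label{lem:galilei}
  Let $k$ be admissible, $0<r_1<\dots<r_n<1$ and $\eta_1,\dots,\eta_n\in\R^d$. Put $\zeta=\sum_{j=1}^n((1-r_j)\eta_j,\eta_j)$. There is an admissible kernel $\tilde k$ such that
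  \[
    \Sigma_k(1,r_n)\Theta_{(0,\eta_n)}\Sigma_k(r_n,r_{n-1})\cdots\Theta_{(0,\eta_1)}\Sigma_k(r_1,0)=\Theta_\zeta\,\Sigma_{\tilde k}(1,0).
  \]
\end{lem}

\begin{proof}
  Given $r$ and $\eta$, define an admissible kernel by $\bar k=k$ for $t\le r$ and
  \[
    \bar k(t,x,v,v')=k(t,x+(t-r)\eta,v+\eta,v'+\eta)\qquad\text{for }t>r.
  \]
  The substitution $(x,v)\mapsto(x+(t-r)\eta,v+\eta)$ commutes with $X$. It turns the solution of the small-jump equation for $k$ with value $\Theta_{(0,\eta)}\psi$ at time $r$ into the solution for $\bar k$ with value $\psi$ at time $r$. In other words, $\Sigma_k(1,r)\Theta_{(0,\eta)}=\Theta_{((1-r)\eta,\eta)}\Sigma_{\bar k}(1,r)$. The two kernels agree before time $r$, so
  \[
    \Sigma_k(1,r)\Theta_{(0,\eta)}\Sigma_k(r,s)=\Theta_{((1-r)\eta,\eta)}\Sigma_{\bar k}(1,s),\qquad s<r.
  \]
  With $(r,\eta)=(r_n,\eta_n)$, this removes the last jump. The earlier factors do not change when $k$ is replaced by $\bar k$, and we conclude by induction on $n$.
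\end{proof}

\begin{prop}[Duhamel bound]\label{prop:series}
  For every nonnegative $\psi\in\L^2$,
  \[
    0\le\Gamma(1,0)\psi\le C\sum_{n=0}^\infty\frac{(2\Lambda)^n}{n!}\,\nu^{*n}*\phi*\psi^\sharp,
  \]
  where $\nu^{*0}$ is the Dirac mass at the origin.
\end{prop}

\begin{proof}
  By \eqref{eq:kernel}, for $g\ge0$,
  \begin{equation}\label{eq:gain}
    0\le J_tg\le2\Lambda\int_{|\eta|>1}\Theta_{(0,\eta)}g\,\frac{\mathrm d\eta}{|\eta|^{d+2\beta}}.
  \end{equation}
  In particular $\|J_t\|_{\L^2\to\L^2}\le C$. The function $f(t)=\Gamma(t,0)\psi$ solves $Xf+\cB_kf=J_tf$, so Theorem~\ref{thm:L2} gives $f(t)=\Sigma(t,0)\psi+\int_0^t\Sigma(t,r)J_rf(r)\dd r$. Substitute this formula into itself. The remainder containing $n$ factors $J$ has $\L^2$ norm at most $(C^n/n!)\sup_t\|f(t)\|_2$. Hence $\Gamma(1,0)\psi=\sum_{n\ge0}T_n\psi$ in $\L^2$, where $T_0=\Sigma(1,0)$ and
  \[
    T_n\psi=\int_{0<r_1<\dots<r_n<1}\Sigma(1,r_n)J_{r_n}\Sigma(r_n,r_{n-1})\cdots J_{r_1}\Sigma(r_1,0)\psi\dd r.
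  \]
  All the factors are positive operators, so $T_n\psi\ge0$. We bound each $J_{r_j}$ by \eqref{eq:gain}, apply Lemma~\ref{lem:galilei}, and then use Proposition~\ref{prop:decay} once, for $\tilde k$. With $\zeta$ as in the lemma and $C$ independent of $n$, this gives
  \[
    T_n\psi\le C(2\Lambda)^n\int_{0<r_1<\dots<r_n<1}\int_{|\eta_1|,\dots,|\eta_n|>1}\Theta_\zeta(\phi*\psi^\sharp)\prod_{j=1}^n\frac{\mathrm d\eta_j}{|\eta_j|^{d+2\beta}}\dd r.
  \]
  The vector $\zeta$ is a symmetric function of the pairs $(r_j,\eta_j)$. So the integral over the simplex is $1/n!$ times the integral over $(0,1)^n$, and the latter equals $\nu^{*n}*\phi*\psi^\sharp$.
\end{proof}

\section{Summation against the kinetic profile}\label{sec:profile}

The last ingredient is \cite[Lemma~8.2]{AN}, which goes back to \cite{HZ}. We include the proof, in condensed form. For $u$ in $\R^d$ or in $\R^{2d}$, put $\omega(u)=(1+|u|)^{-d-2\beta}$, so that $\cK(z)=\omega(z)\int_0^1\omega(x-rv)\dd r$.

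\begin{lem}[Stability of the profile under one jump]\label{lem:profile}
  We have $\nu*\cK\le C_1\cK$ on $\R^{2d}$.
\end{lem}

\begin{proof}
  We first note that
  \begin{equation}\label{eq:convolution}
    \int_{\R^d}\omega(\eta)\,\omega(u-\sigma\eta)\dd\eta\le C\omega(u),\qquad u\in\R^d,\ |\sigma|\le1.
  \end{equation}
  Indeed, where $2|\sigma\eta|\le1+|u|$, we have $\omega(u-\sigma\eta)\le C\omega(u)$, and $\omega$ is integrable on $\R^d$. Elsewhere $\sigma\ne0$ and $\omega(\eta)\le C|\sigma|^{d+2\beta}\omega(u)$, while $\int\omega(u-\sigma\eta)\dd\eta=C|\sigma|^{-d}$.

  Now let $\zeta=(\theta\eta,\eta)$ with $0\le\theta\le1$ and $|\eta|>1$. One of $|z-\zeta|$ and $|\eta|$ is at least $|z|/3$, and $|z-\zeta|\ge|v-\eta|$. Hence
  \[
    \omega(z-\zeta)\,|\eta|^{-d-2\beta}\le C\omega(z)\big(\omega(\eta)+\omega(v-\eta)\big),
  \]
  and so $(\nu*\cK)(z)$ is at most
  \[
    C\omega(z)\int_0^1\!\!\int_0^1\!\!\int_{\R^d}\big(\omega(\eta)+\omega(v-\eta)\big)\,\omega\big(x-\theta\eta-r(v-\eta)\big)\dd\eta\dd r\dd\theta.
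  \]
  The substitution $(\eta,r,\theta)\mapsto(v-\eta,\theta,r)$ exchanges the two terms. The term with $\omega(\eta)$ is at most $C\cK(z)$, by \eqref{eq:convolution} with $u=x-rv$ and $\sigma=\theta-r$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
  The operators exist by Theorem~\ref{thm:L2}. Suppose first that $s=0$ and $t=1$. Since $|x-rv|\le|z|$ for $0\le r\le1$, we have $\phi\le C\omega^2\le C\cK$. By Lemma~\ref{lem:profile}, $\nu^{*n}*\phi\le CC_1^n\cK$. Summing the series in Proposition~\ref{prop:series}, we obtain for nonnegative $\psi\in\L^2$
  \begin{equation}\label{eq:domination}
    0\le(\Gamma(1,0)\psi)(x,v)\le C\int_{\R^{2d}}\cK(x-y-w,v-w)\,\psi(y,w)\dd(y,w).
  \end{equation}

  As $\cK\le1$, the operator $\Gamma(1,0)$ is bounded from $\L^1$ to $\L^\infty$. By the Dunford--Pettis theorem, it is given on $\L^1\cap\L^2$ by a bounded measurable kernel. Testing \eqref{eq:domination} with indicator functions of cubes and using Lebesgue's differentiation theorem, we see that this kernel satisfies \eqref{eq:main}. Moreover $\cK$ is integrable, because $\cK(x,v)\le\omega(v)\int_0^1\omega(x-rv)\dd r$. By Young's inequality the kernel defines a bounded operator on $\L^2$, which equals $\Gamma(1,0)$ by density.

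  For general $0\le s<t\le T$, let $\tau=t-s$, $\gamma=\tau^{1/(2\beta)}$ and $D_\tau(x,v)=(\tau\gamma x,\gamma v)$. A function $f$ solves \eqref{eq:equation} on $(s,t)$ exactly when $(r,z)\mapsto f(s+\tau r,D_\tau z)$ solves it on $(0,1)$ with the admissible kernel
  \[
    k_\tau(r,x,v,v')=\tau\gamma^d\,k(s+\tau r,\tau\gamma x,\gamma v,\gamma v').
  \]
  Since $\det D_\tau=\tau^q$, the operator $\Gamma_k(t,s)$ has the kernel
  \[
    \tau^{-q}\,\Gamma_{k_\tau}\big(1,D_\tau^{-1}(x,v),0,D_\tau^{-1}(y,w)\big),
  \]
  and \eqref{eq:main} follows from the case already treated.
\end{proof}

\end{document}
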